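\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\II}{\mathbf I}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ind}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A large deviation principle for max-weight scheduling\\ with nonlinear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a generalised switch in a random environment under the
MaxWeight-$\alpha$ policy. The number of queues, the sets of schedules, the
rule for breaking ties and the exponent $\alpha>0$ are arbitrary. The
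arrivals are i.i.d.\ with light tails and satisfy a nondegeneracy condition.
We prove large deviation principles for the queue length process and for the
stationary queue length vector. The local action functional is the value of
a finite-dimensional convex programme. We also show that, for every
$\alpha\ne1$, the fluid equations may have several solutions for the same
input. The lower bound is obtained by slowing a trajectory down near the
boundary of the orthant and applying a feedback to the arrival rates which
restores uniqueness.
\end{abstract}

\section{Introduction and summary}

\paragraph{Motivation}
In a generalised switch, several queues compete for service, and the set of
service vectors on offer depends on the state of an environment.
Input-queued switches and single-hop wireless networks with fading are the
main examples. The max-weight policy of Tassiulas and Ephremides \cite{TE92}
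picks the service vector with the greatest total weight. If the weight of a
queue is proportional to the $\alpha$-th power of its length, one speaks of
MaxWeight-$\alpha$, see Stolyar \cite{Sto04}. The exponent matters. Small
values are favoured for keeping the total backlog low, see Shah and Wischik
\cite{SW12}, and large values for avoiding overflow of the longest queue, see
Venkataramanan and Lin \cite{VL10}.

The large deviation principle (LDP) for the queue lengths is available for
linear weights. Subramanian \cite{Sub10} proves it for $\alpha=1$ and a
convex rate region. Subramanian, Javidi and Kittipiyakul \cite{SJK11} treat
$\alpha=1$ in the many-sources scaling. Sharifnassab, Tsitsiklis and
Golestani \cite{STG20} bound the sensitivity of the queue lengths to
fluctuations of the input, again for $\alpha=1$. Less is known about other
exponents. Venkataramanan and Lin \cite{VL07} take a sample path LDP for
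MaxWeight-$\alpha$ as a hypothesis. In \cite{VL10,VL13} they bypass it and
find the decay rate for one functional of the queue lengths, namely the
Lyapunov function of the policy, which is the $(1+\alpha)$-norm. Stolyar
\cite{Sto08} has a result of a similar kind for the exponential rule. Shah,
Tsitsiklis and Zhong \cite{STZ10} give explicit exponential bounds on the
stationary tail for all $\alpha$. For a fixed $\alpha\ne1$, these results
provide only bounds for the overflow of a given queue, of the longest queue,
or of a shared buffer.

The general theory of processes with discontinuous statistics does not fill
the gap. The upper bound of Dupuis, Ellis and Weiss \cite{DEW91} need not be
tight, and the LDP of Dupuis and Ellis \cite{DE95} concerns polyhedral
domains of constant dynamics. For $\alpha\ne1$ the domains are typically
curved and may be tangent to the boundary of the orthant. To our knowledge,
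both the sample path LDP and the stationary LDP for MaxWeight-$\alpha$ have
remained open. We prove both.

\paragraph{Model}
Time is slotted and there are finitely many queues. Each state of the
environment has its own compact set of service vectors. Work leaves the
system once served. The weights are powers of the queue lengths or, more
generally, regularly varying functions with a common positive index. The
arrivals are i.i.d.\ and independent across the queues. For the sample path
result, the environment is only required to obey an LDP. For the stationary
result it is a finite Markov chain.

\paragraph{Methods}
We use two devices from the work of Puhalskii and Vladimirov \cite{PV07} on
join the shortest queue. The discontinuous dynamics are written as continuous
relations which involve the departure process as an additional unknown, and a
Lyapunov function for a pair of solutions is used to prove trajectorial
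uniqueness. The first device gives the upper bound. The second cannot be
applied to the fluid equations as they stand, because uniqueness is false.

We apply it to a controlled system instead. A given fluid trajectory is
traversed slightly more slowly, and much more slowly while some queue is
small but not empty. The service is kept going, and extra arrivals make up
the difference. These arrivals can be withheld when a queue is too long,
which makes room for a feedback. We choose the feedback so that a modified
Bregman distance to the trajectory does not increase. The closed-loop
equations then have a unique solution, and the added cost is arbitrarily
small. The passage from a controlled system to a lower bound is the relative
entropy argument of Dupuis and Ellis \cite{DE97}.

\paragraph{Contribution}
Theorem~\ref{th:path} is the sample path LDP for all $\alpha>0$, with an
explicit action functional. Theorem~\ref{th:stat} is the LDP for the
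stationary queue length vector. It yields the exact decay rate for every
continuous homogeneous functional of the queue lengths. Both theorems cover
input-queued switches of any size with Bernoulli or Poisson traffic.
Theorem~\ref{th:nonunique} shows that a switch with four queues and three
schedules has nonunique fluid solutions for each $\alpha\ne1$. We do not
treat multi-hop networks or weights such as logarithms and exponentials.

\paragraph{Organisation}
Section~\ref{sec:results} contains the results. They are proved in
Sections~\ref{sec:path}, \ref{sec:stat} and \ref{sec:nonunique}. The appendix
lists the standard facts that are used.

\paragraph{Notation, terminology, conventions}
An action functional is a $[0,\infty]$-valued function with compact level
sets and infimum zero. Random elements $X_n$ obey the LDP with action
functional $\II$ if $\limsup_n n^{-1}\log\PP(X_n\in\Gamma)\le-\inf_\Gamma\II$
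for closed $\Gamma$ and $\liminf_n n^{-1}\log\PP(X_n\in O)\ge-\inf_O\II$ for
open $O$. We write $\ip{\cdot}{\cdot}$ for the inner product and
$\abs{\cdot}$ for the maximum norm. Inequalities between vectors and the
operations $\wedge$ and $\vee$ are componentwise. The space
$\C([0,T],\R^K)$ of continuous functions carries the uniform norm
$\norm{\cdot}$. The set of probability vectors in $\R^M$ is $\Delta$.
Relations involving time derivatives or rates hold almost everywhere, and
$\inf\emptyset=\infty$.

\section{The LDP for max-weight scheduling}\label{sec:results}

\paragraph{Dynamics}
There are $K$ queues and $M$ states of the environment. To state $m$
corresponds a nonempty compact set $S_m\subset\R_+^K$ of schedules. In slot
$j=0,1,\ldots$, let $m(j)$ be the state of the environment, $Q(j)\in\R_+^K$
the queue length vector, and $A(j)\in\R_+^K$ the vector of arrivals. The
policy selects a schedule $\sigma(j)$ that maximises
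$\sum_kf_k(Q_k(j))\sigma_k$ over $\sigma\in S_{m(j)}$, and
\begin{equation}\label{eq:dyn}
D(j)=Q(j)\wedge\sigma(j),\qquad Q(j+1)=Q(j)-D(j)+A(j).
\end{equation}
The functions $f_k:\R_+\to\R_+$ are nondecreasing, and there are $\alpha>0$,
$w_k>0$ and $r_n>0$ such that
\begin{equation}\label{eq:weights}
\lim_{n\to\infty}f_k(nx)/r_n=w_kx^\alpha,\qquad x\in\R_+ .
\end{equation}
The basic case is $f_k(x)=w_kx^\alpha$. For $x\in\R_+^K$ we put
$\phi(x)=(w_kx_k^\alpha)_{k\le K}$.

Let $\mathcal G$ be the $\sigma$-algebra generated by the whole environment
and by any randomisation used for breaking ties. The vectors $A(j)$ are
i.i.d.\ copies of a vector $A$ and are independent of $\mathcal G$. Let
$\mathcal F_j$ be generated by $\mathcal G$ and $A(0),\ldots,A(j-1)$. Ties
may be broken in any way that makes $\sigma(j)$ measurable with respect to
$\mathcal F_j$.

We consider a sequence of such systems indexed by $n$. The initial state,
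which is deterministic, the environment and the rule for ties may depend on
$n$. Fix $T\in\N$. Define processes on $[0,T]$ by
\[
\overline Q^n\Bigl(\frac jn\Bigr)=\frac{Q(j)}n,\quad
\overline A^n\Bigl(\frac jn\Bigr)=\frac1n\sum_{i<j}A(i),\quad
\overline B^n_m\Bigl(\frac jn\Bigr)=\frac1n\sum_{i<j}\ind(m(i)=m)
\]
and linear interpolation.

The fluid equations are as follows. Let $C_m$ be the set of $d\in\R_+^K$ that
are majorised by a point of the convex hull of $S_m$. For $b\in\Delta$ and
$x,y\in\R_+^K$, let
\begin{gather*}
C(b)=\sum_mb_mC_m,\qquad h_m(y)=\max_{\sigma\in S_m}\ip y\sigma,\qquad
h(b,y)=\sum_mb_mh_m(y),\\
F(x,b)=\{d\in C(b):\ \ip{\phi(x)}d=h(b,\phi(x))\}.
\end{gather*}
Thus $F(x,b)$ is the set of maximisers of $\ip{\phi(x)}{\cdot}$ over $C(b)$.
It is nonempty, the set of triples $(x,b,d)$ with $d\in F(x,b)$ is closed,
and, for each $x$, the set of pairs $(b,d)$ with $d\in F(x,b)$ is convex.

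An \emph{input} is an integrable function $(a,b):[0,T]\to\R_+^K\times\Delta$.
We identify it with its indefinite integral $(\ba,\bb)$. A \emph{fluid
solution} with input $(a,b)$ is an absolutely continuous function
$q:[0,T]\to\R_+^K$ such that
\begin{equation}\label{eq:fluid}
\dot q(t)=a(t)-d(t),\qquad d(t)\in F(q(t),b(t)).
\end{equation}
We call $d$ the departure rate.

\paragraph{Statement of the LDP}
Let $s_k=\max_m\max_{\sigma\in S_m}\sigma_k$ be the peak service rate of
queue $k$. The hypotheses are the following.
\begin{itemize}
\item[(A)] The components of $A$ are independent,
$\EE e^{\vartheta A_k}<\infty$ for all $\vartheta$, and $\PP(A_k=0)>0$.
\item[(B)] The $\overline B^n$ obey the LDP in $\C([0,T],\R^M)$. The action
functional equals $\int_0^T\psi^B(b(t))\,dt$ if $\bb$ is the indefinite
integral of a $\Delta$-valued function $b$, and is infinite otherwise. Here
$\psi^B:\Delta\to[0,\infty]$ is convex and lower semicontinuous.
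\item[(C)] There is $b^\circ\in\Delta$ with $\psi^B(b^\circ)<\infty$ such
that, for each $k$, either $\PP(A_k\ge s_k)>0$ or $\PP(A_k>s_k^\circ)>0$,
where $s^\circ_k=\sum_mb^\circ_m\max_{\sigma\in S_m}\sigma_k$.
\end{itemize}
Let $\psi_k(u)=\sup_\vartheta(\vartheta u-\log\EE e^{\vartheta A_k})$,
$\psi^A(a)=\sum_k\psi_k(a_k)$ and $\psi(a,b)=\psi^A(a)+\psi^B(b)$. For
$x\in\R^K_+$ and $v\in\R^K$, define
\begin{equation}\label{eq:L}
L(x,v)=\inf\{\psi(v+d,b):\ b\in\Delta,\ d\in F(x,b)\}.
\end{equation}
Let
\[
\II_{q_0}(q)=\int_0^TL(q(t),\dot q(t))\,dt
\]
if $q$ is nonnegative, absolutely continuous and $q(0)=q_0$, and let
$\II_{q_0}(q)=\infty$ otherwise.

\begin{theorem}\label{th:path}
Let {\rm(A)}, {\rm(B)} and {\rm(C)} hold, and let $\overline Q^n(0)\to q_0$.
Then the $\overline Q^n$ obey the LDP in $\C([0,T],\R^K)$ with the action
functional $\II_{q_0}$.
\end{theorem}

Suppose now that $m(j)$ is an irreducible Markov chain with stationary law
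$\pi$. Then (B) holds for every $T$ and every initial state, see the
appendix. Let $\lambda=\EE A$. We say that the switch is \emph{underloaded}
if
\begin{equation}\label{eq:load}
\lambda+\zeta(1,\ldots,1)\in C(\pi)\quad\text{for some }\zeta>0 .
\end{equation}
Define the quasipotential
\[
V(x)=\inf\Bigl\{\int_0^tL(q(s),\dot q(s))\,ds:\ t\ge0,\ q(0)=0,\ q(t)=x\Bigr\},
\]
where $q$ ranges over nonnegative absolutely continuous functions.

\begin{theorem}\label{th:stat}
Let the environment be an irreducible Markov chain, and let {\rm(A)},
{\rm(C)} and \eqref{eq:load} hold. Let ties be broken by a fixed, possibly
randomised, function of $(Q(j),m(j))$. If $(Q,m)$ is distributed according to
an invariant law of the Markov chain $(Q(j),m(j))$, then the $Q/n$ obey the
LDP in $\R_+^K$ with the action functional $V$. For every continuous function
$g:\R_+^K\to\R$ that is positively homogeneous of degree one,
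\begin{equation}\label{eq:tail}
\lim_{r\to\infty}\frac1r\log\PP(g(Q)>r)=-\inf\{V(x):\ g(x)\ge1\}.
\end{equation}
\end{theorem}

\paragraph{Comments and corollaries}
The minimisation in \eqref{eq:L} is a convex programme. It asks for the
cheapest arrival rates and environment frequencies under which some
max-weight departure vector produces the velocity $v$. The answer does not
depend on the rule for ties, and it depends on the $f_k$ only through
$\alpha$ and the $w_k$. The choices $g(x)=x_k$, $g(x)=\max_kx_k$ and
$g(x)=\sum_kx_k$ in \eqref{eq:tail} give the three overflow exponents
mentioned in the introduction. If the arrivals and the schedules are integer
valued, an invariant law exists by Foster's criterion and inequality
\eqref{eq:foster} below.

Condition (C) says that the arrivals are able to keep up with the service, at
least while the environment is poor. It always holds for unbounded arrivals,
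such as Poisson ones. It holds for Bernoulli arrivals with positive rates if
no queue is served at a rate above one. For a wireless downlink whose channel
rates are independent over users and i.i.d.\ over slots, one can take for
$b^\circ$ the state in which all channels are at their worst. Then (C) holds
as soon as each $A_k$ can exceed the lowest rate of channel $k$. We do not
know whether (C) or the atom at zero in (A) can be dispensed with.

As an illustration, take an input-queued switch with independent Bernoulli
arrivals of rates $\lambda_{il}\in(0,1)$. Here $M=1$, and $F(x)$ is the set of
doubly substochastic matrices $d$ that maximise
$\sum_{i,l}w_{il}x_{il}^\alpha d_{il}$. Theorem~\ref{th:path} applies, and so
does Theorem~\ref{th:stat} if the row and column sums of $\lambda$ are less
than one. We have
\[
L(x,v)=\inf\sum_{i,l}\Bigl(a_{il}\log\frac{a_{il}}{\lambda_{il}}
+(1-a_{il})\log\frac{1-a_{il}}{1-\lambda_{il}}\Bigr),
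\]
the infimum being over matrices $a$ with entries in $[0,1]$ such that
$a-v\in F(x)$.

If $\alpha=1$ and $q,q'$ are fluid solutions with the same input, then
$\sum_kw_k(q_k-q'_k)^2$ is nonincreasing. So the input and the initial state
determine the solution. No other exponent has this property.

\begin{theorem}\label{th:nonunique}
Let $K=4$, $M=1$, $w_k=1$ and
\[
S_1=\{(2,2,1,1),\ (3,0,2,0),\ (0,3,0,2)\}.
\]
For every $\alpha\ne1$ there is a measurable arrival rate
$a:\R_+\to[0,3]^4$ for which \eqref{eq:fluid} has two solutions that start at
zero and differ at all positive times.
\end{theorem}

For Poisson arrivals, this input has finite action on bounded intervals. By
Theorem~\ref{th:path}, both solutions then contribute to the large deviations
of the switch.

\section{Proof of Theorem~\ref{th:path}}\label{sec:path}

We first show that limits of trajectories are fluid solutions, which gives
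the upper bound. For the lower bound, we construct a feedback that singles
out a prescribed fluid solution. The arrival rates it asks for may be
negative or have infinite cost, so we next modify the solution to make them
admissible. Finally, we realise the feedback by a change of measure.

\paragraph{Passage to the limit}
The convergence in \eqref{eq:weights} is locally uniform, since the functions
are monotone and the limit is continuous. Let $x=Q(j)/n$. The schedule
$\sigma(j)$ maximises $\sum_kf_k(nx_k)\sigma_k/r_n$, and
$D_k(j)\ne\sigma_k(j)$ only if $x_k<s_k/n$. Hence
\[
h_{m(j)}(\phi(x))-\ip{\phi(x)}{D(j)}\le
\sum_ks_k\Bigl(2\bigl|f_k(nx_k)/r_n-w_kx_k^\alpha\bigr|+w_k(s_k/n)^\alpha\Bigr).
\]
Also $D(j)\in C_{m(j)}$. So for each $R$ there are constants
$\epsilon_n(R)\to0$ such that
\begin{equation}\label{eq:defect}
0\le h_{m(j)}\bigl(\phi(Q(j)/n)\bigr)-\ip{\phi(Q(j)/n)}{D(j)}\le\epsilon_n(R)
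\quad\text{if }\abs{Q(j)}\le Rn .
\end{equation}

\begin{lemma}\label{le:closure}
For $n$ in an infinite set, let $(q^n,\ba^n,\bb^n)$ be a realisation of
$(\overline Q^n,\overline A^n,\overline B^n)$. Alternatively, let each $q^n$
be a fluid solution with input $(\ba^n,\bb^n)$. Suppose that $q^n(0)\to q_0$
and that $(\ba^n,\bb^n)$ converges uniformly to an input $(\ba,\bb)$. Then a
subsequence of the $q^n$ converges uniformly to a fluid solution with input
$(\ba,\bb)$ that starts at $q_0$.
\end{lemma}

\begin{proof}
In both cases $\dot q^n=a^n-d^n$, where $(b^n(t),d^n(t))$ belongs to the
compact convex set $\Xi=\{(b,d):b\in\Delta,\ d\in C(b)\}$. For a realisation,
$d^n(t)=D(\lfloor nt\rfloor)$. Along a subsequence, $(b^n,d^n)$ converges
weakly in $L^2$ to $(b,d)$, and the limit takes values in $\Xi$. The
indefinite integrals of the $d^n$ then converge uniformly. Hence $q^n$
converges uniformly to a nonnegative function $q$ with $q(0)=q_0$ and
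$\dot q=a-d$. Moreover,
\[
\int_0^T\bigl(h(b^n,\phi(q^n))-\ip{\phi(q^n)}{d^n}\bigr)\,dt\to0 .
\]
For fluid solutions the integral is zero. For realisations we use
\eqref{eq:defect} and the fact that
$q^n(t)-q^n(\lfloor nt\rfloor/n)\to0$ uniformly. The integrand is linear in
$(b^n,d^n)$, with coefficients that converge uniformly. Therefore the
function $h(b,\phi(q))-\ip{\phi(q)}d$ has integral zero. It is nonnegative,
so $d(t)\in F(q(t),b(t))$.
\end{proof}

\paragraph{The upper bound}
The pairs $(\overline A^n,\overline B^n)$ obey the LDP with the action
functional $J$ that equals $\int_0^T\psi(a,b)\,dt$ on inputs and is infinite
elsewhere, see the appendix.

Since $F$ has a closed graph with bounded values and $\psi$ is lower
semicontinuous, the function $L$ is lower semicontinuous, and the infimum in
\eqref{eq:L} is attained when finite. If $q$ is a fluid solution with input
$(a,b)$, then $L(q,\dot q)\le\psi(a,b)$. Conversely, if
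$\II_{q_0}(q)<\infty$, a measurable selection of minimisers in \eqref{eq:L}
gives an input for which equality holds. Thus, if $q(0)=q_0$,
\begin{equation}\label{eq:inf}
\II_{q_0}(q)=\inf\{J(\ba,\bb):\ q\text{ is a fluid solution with input }(\ba,\bb)\},
\end{equation}
and the infimum is attained when finite. The level sets of $J$ are compact.
By Lemma~\ref{le:closure}, so are those of $\II_{q_0}$.

Let $\Gamma$ be closed, let $0\le c<\inf_\Gamma\II_{q_0}$, and let
$\mathcal K=\{J\le c\}$. We claim that there is $\delta>0$ such that, for all
large $n$, $\overline Q^n\notin\Gamma$ whenever
$(\overline A^n,\overline B^n)$ is at distance less than $\delta$ from
$\mathcal K$. Otherwise there would be a sequence of realisations with
$q^n\in\Gamma$ whose inputs converge to a point of $\mathcal K$. By
Lemma~\ref{le:closure} and \eqref{eq:inf}, $\Gamma$ would contain a function
$q$ with $\II_{q_0}(q)\le c$, which is impossible. The claim and the LDP for
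the inputs give
$\limsup_nn^{-1}\log\PP(\overline Q^n\in\Gamma)\le-c$. This is the upper
bound. Applied to the whole space, it shows that $\inf\II_{q_0}=0$.

\paragraph{Trajectorial uniqueness under feedback}
For $\alpha\ge1$, the function in the next lemma is the Bregman distance
associated with $x^{1+\alpha}/(1+\alpha)$. For $\alpha<1$, that distance has
to be altered where $x$ is much greater than $z$.

\begin{lemma}\label{le:distance}
There are a locally Lipschitz function $e:\R_+^2\to\R_+$, a constant
$\rho_0\ge1$ and continuous functions $\rho:\R_+\to[0,\rho_0]$ and
$\theta:\R_+\to[0,1/2]$ with the following properties.
\begin{itemize}
\item[\rm(i)] $e(x,z)=0$ if and only if $x=z$, and
$e(x,0)=x^{1+\alpha}/(1+\alpha)$.
\item[\rm(ii)] $\rho(1)=1$, and $\theta$ vanishes on $[0,1]$ and in a
neighbourhood of $1$.
\item[\rm(iii)] On the set $\{z>0\}$, the function $e$ is continuously
differentiable and
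\[
(1-\theta(x/z))\,\partial_xe=x^\alpha-z^\alpha,\qquad
\partial_ze=-\rho(x/z)\,\partial_xe .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=3^{-1/\alpha}$ and
\[
e(x,z)=\int_z^x\bigl(u^\alpha-g(u,z)\bigr)\,du ,
\]
where $g(u,z)=z(\eta u)^{\alpha-1}$ if $\alpha<1$ and $u>z/\eta$, and
$g(u,z)=z^\alpha$ otherwise. The function $g$ is continuous, and
$g(u,z)\le z^\alpha$ with equality for $u\le z/\eta$. Hence (i) holds. For
$z>0$, the derivatives
\[
p:=\partial_xe=x^\alpha-g(x,z),\qquad
-\partial_ze=\int_z^x\partial_zg(u,z)\,du
\]
are continuous and homogeneous of degree $\alpha$, and both have the sign of
$x-z$. For $x\ne z$, define $\theta=(z^\alpha-g(x,z))/p$ and
$\rho=-\partial_ze/p$. These are functions of $x/z$, and (iii) holds. We have
$\theta=0$ for $x\le z/\eta$. For $x>z/\eta$,
\[
0\le\theta\le\frac{z^\alpha}{x^\alpha-z^\alpha}\le\frac12 .
\]

If $\alpha\ge1$ or $x\le z/\eta$, then
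$\rho=\alpha z^{\alpha-1}(x-z)/(x^\alpha-z^\alpha)$. This extends
continuously to $x=z$ with the value $1$. It does not exceed $\alpha$ if
$\alpha\ge1$, and it does not exceed $1$ if $\alpha<1$ and $x\le z$. If
$\alpha<1$ and $x>z$, then $\partial_zg(u,z)\le(\eta u)^{\alpha-1}$ for
$u\ge z$. Therefore
\[
-\partial_ze\le\eta^{\alpha-1}(x^\alpha-z^\alpha)/\alpha
\le\eta^{\alpha-1}p/\alpha .
\]
So $\rho$ is bounded. It follows that both derivatives of $e$ are bounded on
bounded subsets of $\{z>0\}$. As $e$ is continuous on $\R_+^2$, it is locally
Lipschitz there.
\end{proof}

Let $z$ be a fluid solution with input $(a',b')$ and departure rate $d'$, and
let $\delta>0$. For $x\in\R_+^K$, let $\hat x_k$ be the point of
$[z_k(t)-\delta,z_k(t)+\delta]$ nearest to $x_k$. Note that $\hat x_k\ge0$.
Define the feedback
\begin{equation}\label{eq:feedback}
G_k(t,x)=\Bigl(1-\theta\Bigl(\frac{\hat x_k}{z_k(t)}\Bigr)\Bigr)d'_k(t)
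+\rho\Bigl(\frac{\hat x_k}{z_k(t)}\Bigr)\dot z_k(t),
\end{equation}
where the ratio is interpreted as $1$ if $z_k(t)=0$. The function $G$ is
measurable in $t$ and continuous in $x$, and $G(t,z(t))=a'(t)$.

\begin{lemma}\label{le:unique}
Let $x$ be a fluid solution with input $(\tilde a,b')$, where
$\tilde a(t)=G(t,x(t))$. If $x(0)=z(0)$, then $x=z$.
\end{lemma}

\begin{proof}
Let $\tilde d$ be the departure rate of $x$. Let $t_0$ be the first time at
which $\abs{x(t)-z(t)}=\delta$, or $T$ if there is none. On $[0,t_0]$ we have
$\hat x=x$. The functions $e(x_k(t),z_k(t))$ are absolutely continuous.

Consider a time $t<t_0$ with $z_k(t)>0$, and let $p=\partial_xe(x_k,z_k)$. By
Lemma~\ref{le:distance} and \eqref{eq:feedback},
\begin{align*}
\frac d{dt}e(x_k,z_k)&=p\,(\dot x_k-\rho\dot z_k)
=p\,\bigl((1-\theta)d'_k-\tilde d_k\bigr)\\
&=(x_k^\alpha-z_k^\alpha)(d'_k-\tilde d_k)-\theta p\,\tilde d_k
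\le(x_k^\alpha-z_k^\alpha)(d'_k-\tilde d_k).
\end{align*}
The inequality holds because $\tilde d_k\ge0$, and $p>0$ wherever
$\theta>0$.

At almost every time with $z_k(t)=0$ we have $\dot z_k(t)=0$, and so
$\tilde a_k=d'_k$. Since $e$ is locally Lipschitz, the derivative of
$e(x_k,z_k)$ at such a time is that of $e(x_k,0)$, namely
$x_k^\alpha(d'_k-\tilde d_k)$. The same bound thus holds. Summing over $k$,
\[
\frac d{dt}\sum_kw_ke(x_k,z_k)\le
\ip{\phi(x)}{d'-\tilde d}+\ip{\phi(z)}{\tilde d-d'} .
\]
Both $d'$ and $\tilde d$ belong to $C(b')$. Over this set, $\tilde d$
maximises $\ip{\phi(x)}\cdot$ and $d'$ maximises $\ip{\phi(z)}\cdot$. So the
right-hand side is nonpositive, and $x=z$ on $[0,t_0]$. This forces $t_0=T$.
\end{proof}

\paragraph{Slowing down}
By (C) and the inequalities $s^\circ_k\le s_k$, there is $\beta\in(0,1)$ such
that the numbers
\[
u_k=\beta s_k+(1-\beta)s_k^\circ
\]
satisfy $\PP(A_k\ge u_k)>0$ for all $k$. Together with (A), this implies that
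$\psi_k$ is bounded on $[0,u_k]$. Let
$\Psi=\psi^B(b^\circ)+\sum_k\sup_{[0,u_k]}\psi_k$.

\begin{lemma}\label{le:slow}
Let $\II_{q_0}(q)<\infty$ and $\epsilon_0>0$. There are a fluid solution $z$
with input $(a',b')$ and a number $\delta>0$ such that
\[
z(0)=q_0,\qquad\norm{z-q}\le\epsilon_0,\qquad
J(\ba',\bb')\le\II_{q_0}(q)+\epsilon_0,
\]
and such that the feedback \eqref{eq:feedback} satisfies
$0\le G(t,x)\le\bar a(t)$ for almost all $t$ and all $x$, where $\bar a$ and
$\psi^A(\bar a)$ are integrable on $[0,T]$.
\end{lemma}

\begin{proof}
Let $(a,b)$ attain the infimum in \eqref{eq:inf} and let $d=a-\dot q$. Choose
a measurable function $d^\circ(t)\in F(q(t),b^\circ)$. Then
$0\le d_k\le s_k$ and $0\le d^\circ_k\le s_k^\circ$. For $r>0$, let $U_r$ be
the set of times at which $0<q_k(t)<r$ for some $k$. These sets decrease to
the empty set as $r\downarrow0$. For $\epsilon\in(0,1/2)$, put
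\[
(\gamma(t),\kappa(t))=
\begin{cases}
(\beta,\ \beta/(2\rho_0)),&t\in U_r,\\
(1-\epsilon,\ 1-\epsilon-\beta\epsilon/2),&t\notin U_r .
\end{cases}
\]
Then $\kappa\le\gamma<1$, and $\kappa$ is bounded away from zero uniformly in
$r$ and $\epsilon$. Let $\tau(t)=\int_0^t\kappa(s)^{-1}ds$, so that
$\tau(t)\ge t$. Define functions on $[0,\tau(T)]$ by
\begin{align*}
z(\tau(t))&=q(t),&
b'(\tau(t))&=\gamma b(t)+(1-\gamma)b^\circ,\\
d'(\tau(t))&=\gamma d(t)+(1-\gamma)d^\circ(t),&
a'(\tau(t))&=d'(\tau(t))+\kappa\,(a(t)-d(t)).
\end{align*}
Then $\dot z=a'-d'$, and $d'\in F(z,b')$ by convexity.

By Lemma~\ref{le:distance}(ii), we can choose $\delta>0$ so that $\theta=0$
and $\abs{\rho-1}\le\beta\epsilon/2$ on $[1-\delta/r,1+\delta/r]$. Fix $t$,
$x$ and $k$. Let $\theta$ and $\rho$ stand for the values that occur in
$G_k(\tau(t),x)$, and let $\chi=\kappa\rho$. We claim that
\begin{equation}\label{eq:chi}
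0\le\chi\le(1-\theta)\gamma,\qquad\gamma-\chi\le\beta(1-\chi).
\end{equation}
If $t\in U_r$, this follows from $\gamma=\beta$, $\chi\le\beta/2$ and
$\theta\le1/2$. If $t\notin U_r$, then $q_k(t)=0$ or $q_k(t)\ge r$. In either
case $\theta=0$ and $\gamma-\beta\epsilon\le\chi\le\gamma$. Since
$1-\chi\ge\epsilon$, we again obtain \eqref{eq:chi}.

Now
\[
G_k(\tau(t),x)=\chi a_k+\bigl((1-\theta)\gamma-\chi\bigr)d_k
+(1-\theta)(1-\gamma)d^\circ_k .
\]
By \eqref{eq:chi}, the coefficients are nonnegative, and the last two terms
add up to at most
\[
(\gamma-\chi)s_k+(1-\gamma)s^\circ_k
=(1-\chi)s_k^\circ+(\gamma-\chi)(s_k-s_k^\circ)\le(1-\chi)u_k .
\]
Hence
\begin{equation}\label{eq:mix}
G_k(\tau(t),x)=\chi a_k(t)+(1-\chi)v\quad\text{for some }v\in[0,u_k].
\end{equation}
We may therefore take $\bar a_k(\tau(t))=a_k(t)\vee u_k$. The integrability
follows from $\psi_k(a_k\vee u_k)\le\psi_k(a_k)+\psi_k(u_k)$.

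For $x=q(t)$ we have $\chi=\kappa$, and the left-hand side of \eqref{eq:mix}
is $a'_k(\tau(t))$. In particular $a'\ge0$, so $z$ is a fluid solution. By
the convexity of $\psi_k$ and $\psi^B$ and the inequality $\kappa\le\gamma$,
\[
\int_0^{\tau(T)}\psi(a',b')\,ds\le
\int_0^T\frac{\gamma\,\psi(a,b)+(1-\kappa)\Psi}{\kappa}\,dt .
\]
Let $r$ and $\epsilon$ tend to zero. Then $\gamma(t)\to1$ and
$\kappa(t)\to1$ for every $t$. By dominated convergence, the right-hand side
tends to $\II_{q_0}(q)$, and $\tau(t)\to t$ uniformly. So the restriction of
$z$ to $[0,T]$ has the required properties for small $r$ and $\epsilon$.
\end{proof}

\paragraph{The lower bound}
Let $z$, $(a',b')$, $G$ and $\bar a$ be as in Lemma~\ref{le:slow}. Since
$\epsilon_0$ is arbitrary, it suffices to prove that, for every $\epsilon>0$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\PP(\norm{\overline Q^n-z}\le\epsilon)
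\ge-J(\ba',\bb').
\end{equation}
For almost all $t$, the function $\psi^A$ is continuous on the box
$\{0\le a\le\bar a(t)\}$, and
\begin{equation}\label{eq:dom}
\psi^A(G(t,x))\le\psi^A(0)+\psi^A(\bar a(t)).
\end{equation}
Let $c_*$ be the integral of the right-hand side over $[0,T]$.

By (B) and a diagonal argument, there are $\delta_n\to0$ such that the events
$E_n=\{\norm{\overline B^n-\bb'}\le\delta_n\}$ satisfy
\[
\liminf_{n\to\infty}\frac1n\log\PP(E_n)\ge-\int_0^T\psi^B(b')\,dt .
\]
For $j<nT$, put
\[
G^n(j)=n\int_{j/n}^{(j+1)/n}G(t,Q(j)/n)\,dt .
\]
Define a probability $\tilde\PP^n$, absolutely continuous with respect to
$\PP$, as follows. On $\mathcal G$ it equals $\PP(\,\cdot\mid E_n)$. Given
$\mathcal F_j$, the components of $A(j)$ are independent, and $A_k(j)$ has the
law $\nu_{k,u}$ of the appendix with $u=G^n_k(j)$. This law has mean $u$ and
relative entropy $\psi_k(u)$ with respect to the law of $A_k$. By Jensen's
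inequality and \eqref{eq:dom},
\begin{equation}\label{eq:cost}
\frac1n\sum_{j<nT}\psi^A(G^n(j))\le
\int_0^T\psi^A\bigl(G(t,Q(\lfloor nt\rfloor)/n)\bigr)\,dt\le c_* .
\end{equation}
By the chain rule, the relative entropy of $\tilde\PP^n$ with respect to
$\PP$ is
\begin{equation}\label{eq:entropy}
H_n=-\log\PP(E_n)+\tilde\EE^n\sum_{j<nT}\psi^A(G^n(j)).
\end{equation}

Consider the $\tilde\PP^n$-martingale
$Y^n(i)=n^{-1}\sum_{j<i}(A(j)-G^n(j))$, $i\le nT$. Split $A_k(j)$ according
to whether it exceeds a level $R$. Doob's inequality bounds the contribution
of the smaller values. The entropy inequality \eqref{eq:DV} and
\eqref{eq:cost} bound that of the larger ones. For all $\vartheta>0$ we
obtain
\[
\tilde\EE^n\max_i\abs{Y^n_k(i)}\le2R\sqrt{T/n}
+\frac2\vartheta\Bigl(c_*+T\log\EE e^{\vartheta A_k\ind(A_k>R)}\Bigr).
\]
Let $n\to\infty$, then $R\to\infty$, then $\vartheta\to\infty$. It follows
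that there are $\delta'_n\to0$ for which the events
$E_n'=E_n\cap\{\max_i\abs{Y^n(i)}\le\delta'_n\}$ satisfy
$\tilde\PP^n(E'_n)\to1$.

We claim that $\norm{\overline Q^n-z}\to0$ uniformly on $E'_n$. Take any
sequence of realisations $(q^n,\ba^n,\bb^n)$ from these events, along any
subsequence of $n$. The functions
\[
t\mapsto\int_0^tG\bigl(s,q^n(\lfloor ns\rfloor/n)\bigr)\,ds
\]
are nondecreasing, and their derivatives are dominated by $\bar a$. They
differ from $\ba^n$ by at most $\delta'_n$ at the points $j/n$, hence by
$o(1)$ uniformly on $[0,T]$. Along a further subsequence, they and the
$\ba^n$ converge uniformly to an absolutely continuous function
$\tilde\ba$. Also $\bb^n\to\bb'$. By Lemma~\ref{le:closure}, we may assume
that $q^n$ converges to a fluid solution $x$ with input $(\tilde a,b')$ and
$x(0)=q_0$. By the continuity of $G(s,\cdot)$ and dominated convergence,
$\tilde a(t)=G(t,x(t))$. Lemma~\ref{le:unique} gives $x=z$, which proves the
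claim.

Thus $\tilde\PP^n(\norm{\overline Q^n-z}\le\epsilon)\to1$. The claim,
\eqref{eq:dom} and dominated convergence also show that the integral in
\eqref{eq:cost} converges to $\int_0^T\psi^A(a')\,dt$ uniformly on $E'_n$. It
is bounded by $c_*$ elsewhere. By \eqref{eq:entropy},
$\limsup_nH_n/n\le J(\ba',\bb')$. Inequality \eqref{eq:change} now yields
\eqref{eq:lower}. Theorem~\ref{th:path} is proved.

\section{Proof of Theorem~\ref{th:stat}}\label{sec:stat}

We use the norm $N(x)=(\sum_kw_k\abs{x_k}^{1+\alpha})^{1/(1+\alpha)}$ as a
Lyapunov function, as in \cite{STZ10,VL13}. It shows that trajectories of
bounded action reach zero in bounded time and that the stationary law has an
exponential tail. The theorem then follows from Theorem~\ref{th:path}.

\paragraph{The quasipotential}
For nonzero $x\in\R_+^K$ we have $\nabla N(x)=\phi(x/N(x))$. These gradients
form a compact set $\mathcal Y\subset\R_+^K\setminus\{0\}$. By
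\eqref{eq:load}, there is $c_0>0$ such that
\begin{equation}\label{eq:margin}
\ip y\lambda-h(\pi,y)\le-2c_0,\qquad y\in\mathcal Y .
\end{equation}
The function $\psi$ is convex and lower semicontinuous, and it vanishes only
at $(\lambda,\pi)$. So for each $\epsilon>0$ there is $c_\epsilon$ such that
$\abs{(a,b)-(\lambda,\pi)}\le\epsilon+c_\epsilon\psi(a,b)$. Consequently, for
some $c_1$,
\[
\ip ya-h(b,y)\le-c_0+c_1\psi(a,b)
\]
for all $y\in\mathcal Y$ and all $(a,b)$. If $d\in F(x,b)$ and
$y=\nabla N(x)$, then $\ip yd=h(b,y)$. Therefore
$\ip{\nabla N(x)}v\le-c_0+c_1L(x,v)$. For a nonnegative absolutely continuous
function $q$ with no zero in $(t_1,t_2)$, this gives
\begin{equation}\label{eq:time}
c_0(t_2-t_1)\le N(q(t_1))+c_1\int_{t_1}^{t_2}L(q,\dot q)\,dt .
\end{equation}

We have $L(0,0)=0$, since $\lambda\in C(\pi)=F(0,\pi)$. Let $V(x)\le c$, and
let $T>c_1(c+1)/c_0$ be an integer. Take a path from $0$ to $x$ of action at
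most $c+1$. By \eqref{eq:time}, its part after the last zero lasts less than
$T$. We may discard the earlier part and prepend a stay at zero to make the
duration $T$. As $\II_0$ has compact level sets, it follows that
\begin{equation}\label{eq:level}
\{V\le c\}=\{q(T):\ \II_0(q)\le c\}.
\end{equation}
So $V$ is an action functional. Since $L(cx,v)=L(x,v)$ for $c>0$, we also
have $V(cx)=cV(x)$.

\paragraph{Exponential tightness}
Write $\PP_{x,m}$ and $\EE_{x,m}$ for the chain started at $(x,m)$. The next
lemma is a drift argument of the kind found in Hajek \cite{Haj82}.

\begin{lemma}\label{le:moment}
There is $\vartheta>0$ such that $\EE e^{\vartheta N(Q)}<\infty$ under every
invariant law.
\end{lemma}

\begin{proof}
By \eqref{eq:margin} and the ergodic theorem for the environment, there is
$l\in\N$ such that
\[
\sum_{j<l}\bigl(\ip y\lambda-\EE_{x,m}h_{m(j)}(y)\bigr)\le-c_0l
\]
for all $y\in\mathcal Y$ and all $m$. Let $Z=N(Q(l))-N(x)$. Then
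$\abs Z\le\xi$, where $\xi=lN(s_1,\ldots,s_K)+\sum_{j<l}N(A(j))$ has all
exponential moments.

Let $N(x)\to\infty$ and put $y=\nabla N(x)$. The following estimates are
uniform on each event $\{\xi\le R\}$. Since $\nabla N$ is continuous and
homogeneous of degree zero,
$Z=\sum_{j<l}\ip y{A(j)-D(j)}+o(1)$. With $n=\lceil N(x)\rceil$, we have
$\phi(Q(j)/n)-y\to0$ for $j<l$. So \eqref{eq:defect} gives
$\ip y{D(j)}=h_{m(j)}(y)+o(1)$. By domination, it follows that
$\EE_{x,m}Z\le-c_0l/2$ when $N(x)$ is large enough.

For $\vartheta\le1$ we have
$e^{\vartheta Z}\le1+\vartheta Z+\vartheta^2\xi^2e^\xi$. Hence there are
$\vartheta>0$, $\omega\in(0,1)$ and $c_2<\infty$ such that, for all $(x,m)$,
\begin{equation}\label{eq:foster}
\EE_{x,m}e^{\vartheta N(Q(l))}\le\omega e^{\vartheta N(x)}+c_2 .
\end{equation}
Iterating \eqref{eq:foster} $i$ times and using invariance and Jensen's
inequality, we obtain
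\[
\EE\bigl(e^{\vartheta N(Q)}\wedge R\bigr)\le
\EE\Bigl(\Bigl(\omega^ie^{\vartheta N(Q)}+\frac{c_2}{1-\omega}\Bigr)\wedge R\Bigr).
\]
It remains to let $i\to\infty$ and then $R\to\infty$.
\end{proof}

\paragraph{The upper and lower bounds}
Let $\Gamma\subset\R_+^K$ be closed and let $0\le c<\inf_\Gamma V$. Take
$R>c/\vartheta$ and an integer $T>(R+c_1c)/c_0$. By invariance,
\[
\PP(Q/n\in\Gamma)\le\PP(N(Q)>Rn)
+\sup_{N(x)\le Rn,\ m}\PP_{x,m}(\overline Q^n(T)\in\Gamma).
\]
The first term is $O(e^{-cn})$ by Lemma~\ref{le:moment}. For the second, take
initial states $(x_n,m_n)$ that attain the supremum to within a factor of
two. Pass to a subsequence that realises the upper logarithmic limit and on
which $m_n$ is constant and $x_n/n\to q_0$. If $\II_{q_0}(q)\le c$, then $q$
has a zero in $[0,T]$ by \eqref{eq:time}. So $V(q(T))\le c$ and
$q(T)\notin\Gamma$. Theorem~\ref{th:path} now gives
$\limsup_nn^{-1}\log\PP(Q/n\in\Gamma)\le-c$.

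Let $O$ be open and let $x_*\in O$ satisfy $V(x_*)<\infty$. By
\eqref{eq:level}, there are $T\in\N$ and $q$ with $q(T)=x_*$ and
$\II_0(q)\le V(x_*)$. By invariance,
\[
\PP(Q/n\in O)\ge\PP(N(Q)\le\sqrt n)
\inf_{N(x)\le\sqrt n,\ m}\PP_{x,m}(\overline Q^n(T)\in O).
\]
The first factor tends to one. Applying Theorem~\ref{th:path} with $q_0=0$ to
nearly minimising initial states, we get
$\liminf_nn^{-1}\log\PP(Q/n\in O)\ge-V(x_*)$. The LDP is proved.

Finally, since $V$ and $g$ are homogeneous, $V$ has the same infimum over the
open set $\{g>1\}$ as over the closed set $\{g\ge1\}$. This gives
\eqref{eq:tail} for integer $r$, and the general case follows by
monotonicity.

\section{Proof of Theorem~\ref{th:nonunique}}\label{sec:nonunique}

We construct a pair of solutions which, after a finite time, arrives at an
enlarged mirror image of its initial position. Scaled copies of this piece
are then joined together.

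\paragraph{Geometry}
Denote the schedules, in the order listed, by $\sigma^0,\sigma^1,\sigma^2$,
and let
\[
n_1=\sigma^1-\sigma^0=(1,-2,1,-1),\qquad n_2=\sigma^2-\sigma^0=(-2,1,-1,1).
\]
Let $\Pi$ be the map that exchanges coordinates $1$ and $2$ and coordinates
$3$ and $4$. It fixes $\sigma^0$ and exchanges $n_1$ and $n_2$. Put
$g_i(x)=\ip{n_i}{\phi(x)}$. Let $W$ be the set of points with positive
coordinates at which $g_1\le0$ and $g_2\le0$, and let $W^\circ$ be the subset
where both inequalities are strict. On $W$, the schedule $\sigma^0$ has
maximal weight. The set $W^\circ$ is an open cone invariant under $\Pi$. It
is connected because $\phi$ maps it homeomorphically onto a convex set.

Since $\alpha\ne1$, we can choose $P_1,P_2>0$ with
$P_1^{\alpha-1}>2P_2^{\alpha-1}$. Choose $P_3,P_4>0$ so that $g_1(P)=0$. Then
$g_2(P)=-P_1^\alpha-P_2^\alpha<0$. So $P\in W$, and $\sigma^1$ also has
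maximal weight at $P$. For $\nu=\nabla g_1(P)$ we have
\[
\ip\nu{n_1}=\alpha\sum_kn_{1,k}^2P_k^{\alpha-1}>0,\qquad
\ip\nu{n_1+n_2}=\alpha\bigl(2P_2^{\alpha-1}-P_1^{\alpha-1}\bigr)<0 .
\]
Fix $\omega>1$ with $\ip\nu{\omega n_1+n_2}<0$, and let
$v(s)=sn_1+\omega n_2$. Then
\begin{equation}\label{eq:inward}
\ip\nu{v(s)}<0\ \text{ for }1\le s\le\omega^2,\qquad
v(\omega^2)=\omega\,\Pi v(1).
\end{equation}

\paragraph{Two solutions}
Let $\epsilon>0$ be small. Start with $q=P$ and $q'=P+\epsilon v(1)$. In the
first phase, which lasts $\epsilon(\omega^2-1)$, the arrival rate is
$\sigma^1$. The solution $q$ uses $\sigma^1$ and stays at $P$. The solution
$q'$ uses $\sigma^0$, so it moves with velocity $n_1$ through the points
$P+\epsilon v(s)$, $1\le s\le\omega^2$. These points belong to $W$ by
\eqref{eq:inward}, so \eqref{eq:fluid} holds.

For the second phase, take a polygonal path $\ell$ from $P$ to
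$\omega\Pi P$ that lies in $W^\circ$ except for its endpoints and satisfies
$\abs{\dot\ell}\le1$. Let the arrival rate be $\sigma^0+\dot\ell$, and let
both solutions use $\sigma^0$. Then $q=\ell$ and
$q'=\ell+\epsilon v(\omega^2)$. We check that $q'$ stays in $W$ if $\epsilon$
is small. Near $P$ we have $g_2<0$, and $g_1$ decreases in the direction
$v(\omega^2)$. Near $\omega\Pi P$ we have $g_1<0$, and $g_2$ decreases in the
direction $v(\omega^2)=\omega\Pi v(1)$, by symmetry and \eqref{eq:inward}.
The rest of the path is a compact subset of $W^\circ$.

At the end of the second phase, at a time $T_0$, the pair $(q,q')$ is the
image of its initial position under $\omega\Pi$. The fluid equations are
invariant under $\Pi$ and under scaling space and time by the same factor.
For each integer $i$, apply $\Pi^i$ to the piece just constructed and scale
it by $\omega^i$. The $i$-th piece lasts $\omega^iT_0$ and ends where the
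next one begins. Since $\sum_{i<0}\omega^i<\infty$, the pieces join into a
pair of Lipschitz functions on $(0,\infty)$ that tend to zero at time zero.
They solve \eqref{eq:fluid} with a common arrival rate in $[0,3]^4$. Their
difference is never zero, because $v(s)\ne0$. The theorem is proved.

\appendix
\section{Review of the standard results used}

Let $A_k$ satisfy (A). The function $\psi_k$ is convex and lower
semicontinuous, and it vanishes only at $\EE A_k$. It is therefore continuous
on every compact interval on which it is finite. We have
$\psi_k(0)=-\log\PP(A_k=0)$, and $\psi_k(u)\le-\log\PP(A_k\ge u)$ for
$u\ge\EE A_k$. If $\psi_k(u)<\infty$, there is a law $\nu_{k,u}$ with mean
$u$ whose relative entropy with respect to the law of $A_k$ equals
$\psi_k(u)$. It is an exponential tilt if $u$ is interior to the convex hull
of the support, and the point mass at $u$ otherwise. See Dembo and Zeitouni
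\cite[Section 2.2]{DZ98}.

By Mogulskii's theorem \cite[Section 5.1]{DZ98}, the $\overline A^n$ obey the
LDP in $\C([0,T],\R^K)$. The action functional is $\int_0^T\psi^A(a)\,dt$ on
absolutely continuous functions starting at zero and is infinite elsewhere.
Independent sequences that obey LDPs in Polish spaces obey the joint LDP with
the sum of the action functionals.

For an irreducible Markov chain on $\{1,\ldots,M\}$ with transition matrix
$\mathsf P$ and any initial state, (B) holds with
\[
\psi^B(b)=\sup_{y\in(0,\infty)^M}\sum_mb_m\log\frac{y_m}{(\mathsf Py)_m},
\]
see \cite[Section 3.1]{DZ98} and Dembo and Zajic \cite{DZa95}. This function
vanishes only at the stationary law.

Let $\tilde\mu$ have relative entropy $H$ with respect to $\mu$. For every
nonnegative measurable function $g$ and every event $E$ with
$\tilde\mu(E)>0$,
\begin{align}
\int g\,d\tilde\mu&\le H+\log\int e^g\,d\mu,\label{eq:DV}\\
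\log\mu(E)&\ge-\frac{H+\log2}{\tilde\mu(E)} .\label{eq:change}
\end{align}
The first inequality is the Donsker--Varadhan formula. The second follows
because relative entropy does not increase on passing to the partition
$\{E,E^c\}$. For these facts and the chain rule, see \cite{DE97}.

A map from $[0,T]$ to the nonempty closed subsets of a Euclidean space whose
graph is measurable for the product of the Lebesgue and Borel
$\sigma$-algebras has a Lebesgue measurable selection, see Rockafellar and
Wets \cite[Chapter 14]{RW98}.

\end{document}
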